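\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bbH}{\mathbb H}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Scalar-flat K\"ahler metrics by averaging]
{Scalar-flat toric K\"ahler metrics by averaging the boundary of the moment polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and Sena-Dias~\cite{AS} proved that every strictly unbounded symplectic toric $4$-manifold carries an ALE scalar-flat K\"ahler metric and a two parameter family of complete scalar-flat K\"ahler metrics of generalized Taub-NUT type. We give a short proof. The action coordinates are written as an average of the boundary curve of the moment polygon, and convexity then shows at once that they are global coordinates. A single identity for the metric gives smoothness at the edges, smoothness at the vertices and the ALE decay. The Ricci-flat metrics are read off from the same formulas.
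\end{abstract}

\maketitle

\section{Introduction}

In real dimension four, the equation for a scalar-flat K\"ahler metric with a $2$-torus symmetry can be made linear. Local solutions are therefore plentiful, and the work in an existence proof is global: one has to show that a given solution defines a metric, that this metric closes up on the intended manifold, and that it has the expected end. The main constructions are the following.
\begin{itemize}
\item[-] Gibbons and Hawking~\cite{GH,Ha} found the Ricci-flat examples, both asymptotically locally Euclidean (ALE) and of Taub-NUT type.
\item[-] LeBrun~\cite{L} found ALE metrics on the line bundles $\mathcal O(-p)$. Calderbank and Singer~\cite{CS1}, using the ansatz of Joyce~\cite{J}, found them on toric resolutions of all cyclic quotient singularities.
\item[-] Donaldson~\cite{D1,D2} put Joyce's ansatz in action-angle coordinates and obtained the generalized Taub-NUT metrics on $\C^2$.
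\item[-] Abreu and Sena-Dias~\cite{AS} included all of these in one family. Classification theorems were later proved by Weber~\cite{W1} and Sena-Dias~\cite{S}.
\end{itemize}

Our purpose is to give a simpler proof of the main theorem of~\cite{AS}, which we state as follows.

\begin{thm}[Abreu and Sena-Dias]\label{main}
Let $X$ be a strictly unbounded symplectic toric $4$-manifold. Let $\nu_1,\nu_d$ be the interior normals to the unbounded edges of its moment polygon, and let
\[
C=\{w\in\R^2:\ \ip{\nu_1}{w}>0,\ \ip{\nu_d}{w}>0\}.
\]
Then $X$ carries pairwise distinct complete scalar-flat toric K\"ahler metrics $g_w$, for $w\in C\cup\{0\}$, with the following properties.
\begin{itemize}
\item[(i)] The metric $g_0$ is ALE.
\item[(ii)] For $w\in C$, the metric $g_w$ is asymptotic to one of Donaldson's generalized Taub-NUT metrics.
\item[(iii)] If $c_1(X)=0$, then $g_0$ is Ricci-flat, and there is a ray in $C$ along which $g_w$ is Ricci-flat and asymptotic to a Taub-NUT metric.
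\end{itemize}
\end{thm}

The metrics are those of~\cite{AS}. The proof given there quotes Joyce's positivity lemma for a Jacobian and extends it by a term by term estimate. It then checks the boundary conditions for a symplectic potential, separately on three kinds of edges and at the vertices, and it takes the ALE property from~\cite{J,CS1}. We replace these steps by two observations.
\begin{itemize}
\item Let $\gamma$ parametrize the boundary of the polygon by lattice length. The action coordinates are then
\[
x(H,r)=\int_\R \frac{\gamma(H+r\tau)}{2(1+\tau^2)^{3/2}}\,d\tau+\frac{r^2}{2}\,w .
\]
By convexity, along every line in the half-plane $r>0$ some linear function of $x$ has positive derivative. Thus $x$ is an injective immersion, and no determinant has to be expanded.
\item Near any corner of the polygon the metric can be written as
\[
g=W\left(|dz_1+\ii z_1\sigma_1|^2+|dz_2+\ii z_2\sigma_2|^2\right),
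\]
with a smooth function $W$ and smooth $1$-forms $\sigma_1,\sigma_2$. This treats edges and vertices together. Applied to the corner formed by the two unbounded edges, it also gives the ALE decay of all derivatives.
\end{itemize}
No symplectic potential is needed. Apart from textbook K\"ahler and toric geometry, we only use the fact that $X$ is determined by its polygon.

\begin{rem}
Several ingredients come from earlier work. The local ansatz is due to Joyce and Donaldson, and we use it in the form given by Weber~\cite{W1}, with the action coordinates as unknowns. The variables $s,t$ below appear in~\cite{D2,AS}. Calderbank and Singer~\cite{CS2} use integrals of boundary data of the above kind to construct self-dual Einstein metrics. Testing a map into a convex region against linear functions is the idea behind the Rad\'o--Kneser--Choquet theorem~\cite[Chapter~3]{Du}. Another route to these metrics is mentioned, but not carried out, by Biquard and Gauduchon~\cite[Section~9]{BG}.
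\end{rem}

\begin{rem}
The precise forms of (i) and (ii) are Propositions~\ref{ale} and~\ref{tn}. In~\cite{AS}, ``asymptotic'' refers to an expansion of one coefficient of the metric. We estimate the whole metric tensor, in the sense used by Weber~\cite{W2}, and we also prove that expansion. Along one ray of parameters its error term has to be corrected; see Remark~\ref{rem:V}.
\end{rem}

Section~\ref{sec:toric} fixes notation and Section~\ref{sec:local} contains the local computations. The metrics are built in Section~\ref{sec:global} and their ends are studied in Section~\ref{sec:end}. Section~\ref{sec:ricci} treats the case $c_1=0$, and Section~\ref{sec:ex} gives an example.

\section{Strictly unbounded symplectic toric $4$-manifolds}\label{sec:toric}

\subsection{The polygon and its boundary curve}

\begin{defn}
A symplectic toric $4$-manifold is a connected symplectic $4$-manifold $(X,\omega)$ with an effective Hamiltonian action of $\T^2=\R^2/2\pi\Z^2$ whose moment map is proper onto a convex set $P$. It is \emph{strictly unbounded} if $P$ is a closed polygon with finitely many edges, two of which are unbounded and not parallel. A \emph{toric K\"ahler metric} is a $\T^2$-invariant K\"ahler metric with K\"ahler form $\omega$.
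\end{defn}

Write
\[
P=\{x\in\R^2:\ \ell_j(x)=\ip{\nu_j}{x}+\lambda_j\ge0,\quad j=1,\dots,d\},
\]
where $\nu_j\in\Z^2$ is the primitive interior normal to the edge $E_j$. We number the edges consecutively with $P$ on the left, which is opposite to the order in~\cite{AS}. Smoothness of $X$ gives $\det(\nu_j,\nu_{j+1})=1$. The normals turn through a total angle less than $\pi$, so
\[
\det(\nu_i,\nu_j)>0\quad\text{for } i<j,
\]
and each $\nu_j$ is a non-negative combination of $\nu_1$ and $\nu_d$. We put $k=\det(\nu_1,\nu_d)$. For $w\in C\cup\{0\}$ we put $w_j=\ip{\nu_j}{w}$, so that $w_j\ge0$ for all $j$.

Define the tangent vector $e_j$ to $E_j$ by
\[
\det(e_j,v)=\ip{\nu_j}{v}\quad\text{for all } v\in\R^2 .
\]
Let $\gamma:\R\to\partial P$ run along each $E_j$ with velocity $e_j$. This curve is unique up to a translation of its parameter. It passes through the vertices at times $a_1<\dots<a_{d-1}$, so for some $c\in\R^2$
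\begin{equation}\label{gamma}
\gamma(a)=c+\tfrac12(e_1+e_d)\,a+\tfrac12\sum_{i=1}^{d-1}(e_{i+1}-e_i)\,|a-a_i| .
\end{equation}
Let $I_j=\gamma^{-1}(E_j)$ and $f_j=\ell_j\circ\gamma\geq0$. The slope of $f_j$ on $I_i$ is $\det(\nu_j,\nu_i)$. Hence
\begin{equation}\label{convex}
f_j=0\text{ on }I_j,\qquad f_j'<0\text{ to the left of }I_j,\qquad f_j'>0\text{ to the right of }I_j .
\end{equation}

\subsection{Charts at the corners}\label{ssec:charts}

By Delzant's theorem~\cite{De} and its non-compact version~\cite{KL}, $X$ is equivariantly symplectomorphic to the reduction
\[
\{Z\in\C^d:\ (|Z_1|^2,\dots,|Z_d|^2)=2(\ell_1(x),\dots,\ell_d(x))\text{ for some }x\in P\}/N,
\]
where $N$ is the kernel of the map $\T^d\to\T^2$, $\phi\mapsto\sum\phi_n\nu_n$. Over the interior $\breve P$ this is $\breve P\times\T^2$, with $\omega=dx_1\wedge d\theta_1+dx_2\wedge d\theta_2$.

By a \emph{corner} $(i,j)$ we mean either a vertex $(i,i+1)$ or the \emph{corner at infinity} $(1,d)$. Given a corner, introduce angles by
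\[
\theta=\phi_1\nu_i+\phi_2\nu_j .
\]
They are defined modulo a subgroup $\Gamma_{ij}\subset\T^2$ of order $\det(\nu_i,\nu_j)$. Since the normals are primitive, $\Gamma_{ij}$ acts freely on $\C^2\setminus\{0\}$. Away from the edges other than $E_i$ and $E_j$, we can use $N$ to make $Z_n>0$ for all $n\ne i,j$. The two remaining coordinates
\begin{equation}\label{Z}
\left(\sqrt{2\ell_i}\,e^{\ii\phi_1},\ \sqrt{2\ell_j}\,e^{\ii\phi_2}\right)
\end{equation}
identify this part of $X$ with an open set in the smooth locus of $\C^2/\Gamma_{ij}$. At a vertex the group is trivial, and the vertex charts cover $X$. At infinity we write $\Gamma=\Gamma_{1d}$, and the chart covers the complement of a compact set.

\section{The local construction}\label{sec:local}

Let $\bbH=\{(H,r):r>0\}$. Given a map $x$ from an open subset of $\bbH$ to $\R^2$, let $M$ be the matrix with columns $x_H$ and $x_r$. When $\det M>0$ we set
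\begin{equation}\label{g}
V=\frac{\det M}{r},\qquad
g=V(dH^2+dr^2)+\frac1V\left(\ip{x_H}{d\theta}^2+\ip{x_r}{d\theta}^2\right).
\end{equation}

\begin{prop}[Joyce~\cite{J}, Donaldson~\cite{D1}]\label{local}
Suppose that $V>0$ and
\begin{equation}\label{pde}
x_{HH}+x_{rr}-\frac{x_r}{r}=0 .
\end{equation}
Then $g$ is a scalar-flat K\"ahler metric with K\"ahler form $dx_1\wedge d\theta_1+dx_2\wedge d\theta_2$. If in addition $\det(x,\eta)-H$ is constant for some $\eta\in\R^2$, then $g$ is Ricci-flat.
\end{prop}

\begin{proof}
Equation~\eqref{pde} says that the right hand side of
\begin{equation}\label{xi}
\ip{v}{d\xi}=\frac1r\left(\det(v,x_r)\,dH+\det(x_H,v)\,dr\right)
\end{equation}
is closed for every $v\in\R^2$, so~\eqref{xi} locally defines an $\R^2$-valued function $\xi$. We have $\ip{x_H}{d\xi}=V\,dH$ and $\ip{x_r}{d\xi}=V\,dr$. With $Q=V^{-1}MM^t$ it follows that
\[
g=\sum Q_{ab}\,(d\xi_a\,d\xi_b+d\theta_a\,d\theta_b),\qquad Q\,d\xi=dx,\qquad \det Q=r^2 .
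\]
Thus $g$ is Hermitian in the complex coordinates $\xi+\ii\theta$, its fundamental form is the closed form $\sum dx_a\wedge d\theta_a$, and its Ricci form is $-\ii\partial\bar\partial\log r^2$. The scalar curvature is therefore a constant multiple of
\[
\Delta_g\log r=\frac1{rV}\,\partial_r\left(r\,\partial_r\log r\right)=0 .
\]
If $\det(x,\eta)-H$ is constant, then~\eqref{xi} gives $\ip{\eta}{d\xi}=d\log r$. Hence $\log r$ is pluriharmonic and the Ricci form vanishes.
\end{proof}

To see what happens at $r=0$, fix a corner $(i,j)$ and a number $b\in\R$. Define $s,t\ge0$ and $z\in\C^2$ by
\begin{equation}\label{st}
H-b=s-t,\qquad r^2=4st,\qquad z=\left(\sqrt{2s}\,e^{\ii\phi_1},\ \sqrt{2t}\,e^{\ii\phi_2}\right).
\end{equation}
This identifies $\overline\bbH$ with the closed quadrant, and $s+t=\sqrt{(H-b)^2+r^2}$. Substituting $x_s=x_H+\sqrt{t/s}\,x_r$ and $x_t=-x_H+\sqrt{s/t}\,x_r$, we find
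\[
W:=\det(x_s,x_t)=2(s+t)V
\]
and
\begin{equation}\label{gst}
g=W\left(\frac{ds^2}{2s}+\frac{dt^2}{2t}\right)+\frac1W\left(2s\ip{x_s}{d\theta}^2+2t\ip{x_t}{d\theta}^2\right).
\end{equation}

\begin{lemma}\label{corner}
Let $x(s,t)$ be smooth on a relatively open subset of the closed quadrant. Suppose that $W>0$ and
\begin{equation}\label{bc}
x_t=-e_i\ \text{ on }\{s=0\},\qquad x_s=e_j\ \text{ on }\{t=0\}.
\end{equation}
Then, in the coordinates $z$, the tensor $g$ extends smoothly across $z_1z_2=0$. If $x$ depends smoothly on a parameter, so does this extension.
\end{lemma}

\begin{proof}
By~\eqref{bc}, on $\{s=0\}$ we have $W=\det(e_i,x_s)=\ip{x_s}{\nu_i}$, and on $\{t=0\}$ we have $\ip{x_s}{\nu_j}=0$. So there are smooth functions $A,B$ of $(s,t)$ such that
\[
\ip{x_s}{d\theta}=\ip{x_s}{\nu_i}\,d\phi_1+\ip{x_s}{\nu_j}\,d\phi_2=W(d\phi_1+\sigma_1),
\qquad \sigma_1=A\,s\,d\phi_1+B\,t\,d\phi_2 .
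\]
In the same way $\ip{x_t}{d\theta}=W(d\phi_2+\sigma_2)$, with $\sigma_2$ of the same form. Then~\eqref{gst} becomes
\begin{equation}\label{key}
g=W\left(|dz_1+\ii z_1\sigma_1|^2+|dz_2+\ii z_2\sigma_2|^2\right).
\end{equation}
This is smooth in $z$, because $2s=|z_1|^2$ and $2s\,d\phi_1=\operatorname{Im}(\bar z_1dz_1)$, and similarly for $t$. The divisions by $s$ and $t$ preserve smoothness in a parameter.
\end{proof}

\section{The metrics on $X$}\label{sec:global}

Let $K(\tau)=\frac12(1+\tau^2)^{-3/2}$. The function $(H+r\tau)K(\tau)$ has the primitive $(H\tau-r)/(2\sqrt{1+\tau^2})$. It follows that $K$ is a probability density with mean zero and that
\begin{equation}\label{abs}
\int_\R|H+r\tau|\,K(\tau)\,d\tau=\sqrt{H^2+r^2}=:\rho .
\end{equation}

\begin{thm}\label{exist}
Let $w\in C\cup\{0\}$ and define $x:\overline\bbH\to\R^2$ by
\begin{equation}\label{avg}
x(H,r)=\int_\R\gamma(H+r\tau)\,K(\tau)\,d\tau+\frac{r^2}{2}\,w .
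\end{equation}
Then $x$ identifies $\bbH$ with $\breve P$, and~\eqref{g} extends from $\breve P\times\T^2$ to a scalar-flat toric K\"ahler metric $g_w$ on $X$. Different values of $w$ give different metrics.
\end{thm}

We will use two consequences of~\eqref{avg}. First, \eqref{gamma} and~\eqref{abs} give
\begin{equation}\label{closed}
x=c+\tfrac12(e_1+e_d)H+\tfrac12\sum_{i=1}^{d-1}(e_{i+1}-e_i)\rho_i+\tfrac12r^2w,
\qquad \rho_i=\sqrt{(H-a_i)^2+r^2}.
\end{equation}
Each of $H$, $\rho_i$ and $r^2$ solves~\eqref{pde}, hence so does $x$. Second, since $\ell_j$ is affine,
\begin{equation}\label{ell}
\ell_j(x)=\int_\R f_j(H+r\tau)K(\tau)\,d\tau+\frac{r^2}2w_j
\ \ge\ \frac{r^2}{2}\int_\R\frac{f_j(a)\,da}{((H-a)^2+r^2)^{3/2}}
\end{equation}
on $\bbH$. In particular, $\ell_j(x)/r^2$ has a positive lower bound on each bounded subset of $\bbH$.

\begin{lemma}\label{diffeo}
The map $x$ is a homeomorphism $\overline\bbH\to P$ and a diffeomorphism $\bbH\to\breve P$.
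\end{lemma}

\begin{proof}
A line which is not horizontal meets $\bbH$ in a ray $H=a+\beta r$, $r>0$. Choose $j$ with $a\in I_j$. Along this ray
\[
\frac{d}{dr}\,\ell_j(x)=\int_\R(\beta+\tau)\,f_j'\big(a+r(\beta+\tau)\big)\,K(\tau)\,d\tau+rw_j>0,
\]
because by~\eqref{convex} the integrand is non-negative, and is positive on a half-line. Along a horizontal line, \eqref{convex} gives
\[
\frac{d}{dH}\,\ell_1(x)=\int_\R f_1'(H+r\tau)K(\tau)\,d\tau>0 .
\]
(We may differentiate under the integral since $f_j$ is Lipschitz and $|\tau|K$ is integrable.) Any two points lie on a line, and any tangent vector is tangent to one. So $x$ is an injective immersion on $\bbH$.

By~\eqref{ell}, $x$ maps $\bbH$ into $\breve P$. On $\partial\bbH$ it is the bijection $\gamma$ onto $\partial P$. Since $f_1(a)+f_d(a)\ge k|a|-\text{const}$, formulas~\eqref{ell} and~\eqref{abs} give $\ell_1(x)+\ell_d(x)\ge k\rho-\text{const}$. Hence the continuous map $x:\overline\bbH\to P$ is proper, and therefore closed. The set $x(\bbH)=x(\overline\bbH)\cap\breve P$ is then both open and closed in $\breve P$, so it equals $\breve P$.
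\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Fix a corner $(i,j)$. We use the variables~\eqref{st} on the following connected open set $U\subset\overline\bbH$.
\begin{itemize}
\item At a vertex, $b=a_i$ and $U$ is the complement of the boundary intervals $I_n\times\{0\}$ with $n\ne i,j$.
\item At infinity, $b=0$ and $U=\{\rho>\max_n|a_n|\}$.
\end{itemize}
On $U$, each $\rho_n$ either equals $s+t$ or is the square root of a positive polynomial in $s,t$. By~\eqref{closed}, $x$ is smooth in $(s,t)$. It equals $\gamma(b-t)$ on $\{s=0\}$ and $\gamma(b+s)$ on $\{t=0\}$, so~\eqref{bc} holds.

In $U$ the function $\ell_i(x)$ vanishes exactly on $\{s=0\}$. Thus $\ell_i(x)/s$ is smooth, and on $\{s=0\}$ it equals $\ip{x_s}{\nu_i}=W$. This value is positive. Indeed, for $t>0$ we have $\ell_i(x)/s=4t\,\ell_i(x)/r^2$ and~\eqref{ell} applies, while at $s=t=0$ we have $W=\det(e_i,e_j)>0$. The same argument applies to $\ell_j(x)/t$. So both quotients are smooth and positive on $U$, and $W>0$ where $st=0$. Elsewhere $W\ne0$ by Lemma~\ref{diffeo}. Hence $W>0$ on $U$.

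At a vertex $U$ contains $\bbH$, so $V>0$ on $\bbH$. By Proposition~\ref{local}, $g$ is a scalar-flat toric K\"ahler metric on $\breve P\times\T^2$.

The chart~\eqref{Z} is obtained from $z$ by the map
\[
z\longmapsto\left(z_1\sqrt{\ell_i(x)/s},\ z_2\sqrt{\ell_j(x)/t}\right).
\]
This map is smooth, it is injective by Lemma~\ref{diffeo}, and its Jacobian is
\[
\frac{\partial(\ell_i,\ell_j)}{\partial(s,t)}=\det(\nu_i,\nu_j)\,W>0 .
\]
So $z$, taken modulo $\Gamma_{ij}$, is a smooth chart on the part of $X$ over $x(U)$. The vertex charts cover $X$, and Lemma~\ref{corner} shows that $g$ extends smoothly to $X$. Define $J$ by $g=\omega(\cdot,J\cdot)$. By continuity $J^2=-1$ and $g\geq0$ everywhere, so $g$ is positive definite. Again by continuity, it is invariant, K\"ahler and scalar-flat.

Finally, $g_w$ determines the function $r=\sqrt{\det Q}$ and the conformal structure of the oriented surface $\breve P$. It therefore determines the conjugate function $H$ up to a constant, and hence the vector $w=\lim_{r\to\infty}2x(H,r)/r^2$.
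\end{proof}

\begin{rem}
Formula~\eqref{closed} shows that $g_w$ is the metric of~\cite[Theorem~4.1]{AS} with parameter $(\alpha,\beta)$, where $w=(-\beta,\alpha)$.
\end{rem}

\section{Behavior at infinity}\label{sec:end}

We now use the chart $z$ at the corner at infinity, in which $|z|^2=2(s+t)=2\rho$. It identifies the complement of a compact set in $X$ with the complement of a ball in $\C^2/\Gamma$. The model metric $\hat g$ is given by~\eqref{g} for the map obtained by putting $c=0$ and all $a_i=0$ in~\eqref{closed}:
\begin{equation}\label{model}
\hat x=s\,e_d-t\,e_1+2st\,w,\qquad \hat V=\frac{k+2s\,w_d+2t\,w_1}{2\rho}.
\end{equation}
If $w=0$, then $\hat g$ is the flat metric $k|dz|^2$, by~\eqref{gst}.

Donaldson's generalized Taub-NUT metrics on $\C^2$ are those given by the maps $(s,t)+2st\,(c_1,c_2)$ with $c_1,c_2>0$, and the Taub-NUT metrics are the case $c_1=c_2$; see~\cite[Section~6]{D2}. The action coordinates of $\hat g$ conjugate to $(\phi_1,\phi_2)$ are
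\[
\left(\ip{\nu_1}{\hat x},\ip{\nu_d}{\hat x}\right)=(ks,kt)+2st\,(w_1,w_d).
\]
Writing~\eqref{gst} in the variables $(ks,kt,\phi)$, we see that for $w\in C$ the model $\hat g$ is the quotient by $\Gamma$ of Donaldson's metric with $(c_1,c_2)=(w_1,w_d)/k^2$.

\begin{prop}\label{ale}
The metric $g_0$ is ALE of order two. That is, its coefficient matrix $G$ in the real coordinates underlying $z$ satisfies
\[
\partial^\alpha(G-k\,\mathrm{Id})=O(|z|^{-2-|\alpha|})\quad\text{for every multi-index }\alpha .
\]
\end{prop}

\begin{proof}
Let $x^\epsilon$ be the map~\eqref{closed} with $w=0$ and with each $a_i$ replaced by $\epsilon a_i$. Near the sphere $|z|=1$ and for small $|\epsilon|$, it is smooth in $(s,t,\epsilon)$, satisfies~\eqref{bc}, and has $W$ close to $k$. By Lemma~\ref{corner}, the coefficient matrix $G^\epsilon$ of its metric is smooth in $(z,\epsilon)$. Since $G^0=k\,\mathrm{Id}$, we get
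\[
\partial^\alpha(G^\epsilon-k\,\mathrm{Id})=O(\epsilon)\quad\text{on }|z|=1 .
\]
For $\epsilon>0$ we have $x^\epsilon(s,t)=\epsilon\,x(s/\epsilon,t/\epsilon)$ up to a constant, so $G^\epsilon(z)=G(z/\sqrt\epsilon)$ by~\eqref{gst}. The estimate follows.
\end{proof}

\begin{prop}\label{tn}
For every $w\in C\cup\{0\}$ the metric $g_w$ is complete. As $\rho\to\infty$,
\begin{equation}\label{close}
|g_w-\hat g|_{\hat g}=O(\rho^{-1})
\end{equation}
and
\begin{equation}\label{Vexp}
V=\hat V+\frac{m\,r^2}{2\rho^3}+O(\rho^{-2}),\qquad\text{where } m=\sum_{i=1}^{d-1}a_i(w_i-w_{i+1}).
\end{equation}
\end{prop}

\begin{proof}
By continuity it suffices to prove uniform estimates for $r>0$. The Euclidean gradients of $\rho_i$ and $\rho$ are unit vectors. For large $\rho$ the angle between them is acute, with sine $|a_i|r/(\rho\rho_i)$. So~\eqref{closed} gives
\[
M-\hat M=O(r/\rho^2).
\]
If $w=0$, then $\hat M=O(1)$ and $\hat V=k/(2\rho)$. If $w\in C$, then $\hat M=O(\rho)$ and $\hat V\ge\min(w_1,w_d)>0$. In both cases, in the Hilbert--Schmidt norm,
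\[
|\hat M^{-1}|=\frac{|\hat M|}{r\hat V}=O(\rho/r).
\]
Therefore $M=\hat M(\mathrm{Id}+O(\rho^{-1}))$, and so $V=\hat V(1+O(\rho^{-1}))$. Since
\[
g_w=V(dH^2+dr^2)+V^{-1}|M^td\theta|^2,
\]
this proves~\eqref{close}. It also shows that $g_w\ge V\,d\rho^2\ge\frac{k}{4\rho}\,d\rho^2$ for large $\rho$. The function $\rho$ is proper on $X$ and $\int^\infty\rho^{-1/2}d\rho=\infty$, so $g_w$ is complete.

For $w=0$, the expansion~\eqref{Vexp} is the estimate for $V$ just obtained. The term $\frac12r^2w$ adds $\det(x_H,w)$ to $V$ and $\det(\hat x_H,w)$ to $\hat V$. The general case now follows from~\eqref{closed} and the Taylor expansion $\partial_H(\rho_i-\rho)=-a_ir^2/\rho^3+O(\rho^{-2})$.
\end{proof}

For $w\in C$ and large $\rho$, the function $V$ lies between two positive constants. So $\rho$ is comparable to the distance from a fixed point of $X$, and~\eqref{close} is decay of order one.

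\begin{rem}\label{rem:V}
In the proof of~\cite[Proposition~5.1]{AS} the asymptotic condition is written as $V=\hat V+O(\rho^{-2})$. By~\eqref{Vexp}, this holds exactly when $m=0$. Translating the parameter of $\gamma$ does not change $g_w$, and it adds an arbitrary multiple of $w_1-w_d$ to $m$. So we can arrange $m=0$ whenever $w_1\ne w_d$. We also have $m=0$ for the Ricci-flat metrics of the next section, for which all the $w_j$ are equal. On the ray $w_1=w_d$, however, $m$ need not vanish, as Section~\ref{sec:ex} shows. When it does not, the error term in~\cite{AS} should read $O(\rho^{-1})$. The estimate~\eqref{close} holds in all cases.
\end{rem}

\section{The Ricci-flat case}\label{sec:ricci}

\begin{prop}\label{rf}
If $c_1(X)=0$, there is a vector $\eta\in C$ such that $g_{\kappa\eta}$ is Ricci-flat for all $\kappa\ge0$. For $\kappa>0$ its model at infinity is the quotient by $\Gamma$ of a Taub-NUT metric.
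\end{prop}

\begin{proof}
The sphere over a bounded edge $E_j$ has self-intersection $-n_j$, where $\nu_{j-1}+\nu_{j+1}=n_j\nu_j$; see~\cite[Section~2.5]{F}. If $c_1=0$, the adjunction formula gives $n_j=2$. Hence the vector $\eta$ defined by $\ip{\nu_1}{\eta}=\ip{\nu_2}{\eta}=1$ satisfies
\[
\det(e_j,\eta)=\ip{\nu_j}{\eta}=1\quad\text{for all }j .
\]
In particular $\eta\in C$. For $w=\kappa\eta$, formula~\eqref{closed} gives $\det(x,\eta)=H+\det(c,\eta)$, so $g_w$ is Ricci-flat by Proposition~\ref{local}. Since $w_1=w_d=\kappa$, the two parameters of the model are equal.
\end{proof}

Theorem~\ref{exist} and Propositions~\ref{ale}, \ref{tn} and~\ref{rf} together prove Theorem~\ref{main}.

\section{An example}\label{sec:ex}

The polygon of $\mathcal O(-p)$ has normals $\nu_1=(1,0)$, $\nu_2=(0,1)$ and $\nu_3=(-1,p)$. Place its vertices at $(0,0)$ and $(L,0)$, and take $a_1=0$, $a_2=L$. The cone of parameters is $C=\{0<w_1<pw_2\}$, and~\eqref{closed} becomes
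\begin{align*}
2x_1&=\rho_1+H+(p-1)(\rho_2+H-L)+w_1r^2,\\
2x_2&=\rho_1+\rho_2-L+w_2r^2 .
\end{align*}
For $w=0$ these give LeBrun's metrics~\cite{L}. The model at infinity is Taub-NUT along the ray $w=\kappa(p,2)$, where~\eqref{Vexp} reads
\[
V=\kappa p+\frac{p}{2\rho}+\kappa L(2-p)\,\frac{r^2}{2\rho^3}+O(\rho^{-2}).
\]
The term discussed in Remark~\ref{rem:V} is thus present unless $p=2$. For $p=2$ we have $c_1=0$, and this ray is the Ricci-flat family of Proposition~\ref{rf}.

\end{document}
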